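# The trapping threshold of run-and-tumble particles in speckle fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of bacteria in a speckle pattern show a crossover to trapping when the largest optical force is comparable to the propulsion. We prove that, for dilute swimmers in a large two-dimensional box, permanent trapping sets in at a sharp threshold, and we compute it. The critical mean intensity decreases as the inverse logarithm of the box size, with an explicit prefactor. The critical field amplitude is asymptotically 1.028 times the one given by the maximum-force rule. Below the threshold the motion is ergodic and unbounded; above it every swimmer stays confined. The main step is a sharp inequality that identifies the strongest trap a band-limited beam of given power can form.

## 1. Introduction

A laser speckle is a random array of optical traps, and it can hold many particles at once [1]. Speckles have been used to control the diffusion of colloids [2] and the motion of bacteria [3,4]. A run-and-tumble swimmer has a bounded propulsion $f_0$. Unlike a Brownian particle, it can therefore be held forever by a well of finite depth [5].

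Paoluzzi, Di Leonardo and Angelani [6] simulated such swimmers in two kinds of speckle. They found a trapping crossover at a field amplitude of the same order as $c_{\max}$, the amplitude at which the largest force in the sample equals $f_0$. They also found that a real field traps more efficiently than a complex one.

Exact results have since been obtained in one dimension, for trapping transitions in periodic force fields [7] and for the effects of disorder [8]. Two-dimensional studies cover short-time displacements [9], disorder-induced correlations [10], escape from a periodic potential near the critical speed [11], and simulated trapping in the sinks of a random drift [12]. To our knowledge, the trapping threshold in a two-dimensional speckle has not been determined. The difficulty is geometric: a swimmer can go around a point of large force, so confinement needs a closed barrier, whose shape is not known in advance.

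We solve this problem for non-interacting swimmers. Let $K$ be the cut-off wave number, $L$ the box side and $l_p$ the persistence length. Let $j=1$ for the complex field and $j=2$ for the real one. Permanent traps appear at

$$c_{\rm trap}^2=\frac{1+o(1)}{2j\Lambda\,Kl_p\ln (KL)},\qquad \Lambda=\max_{R>0}\left[\frac{J_1^2}{R}+\sqrt{\frac{(J_0^2+J_1^2)(J_1^2+J_2^2)}{3}}\right]\approx0.4728, \tag{1}$$

where the Bessel functions are evaluated at $R$. There is thus no size-independent threshold. We also show that $c_{\rm trap}/c_{\max}\to(2\Lambda)^{-1/2}\approx1.028$, that ergodicity breaks at $c_{\rm trap}$, and that the traps above it cover an explicit fraction of the box.

Bounding a rare event by averaging constraints along a curve is an idea from the work of Adler, Moldavskaya and Samorodnitsky on Gaussian excursions [13]. Here the curve must also be optimized, and the constraint is quadratic in the field. Related optical work counts high intensity maxima [14] or maximizes the stiffness of a trap [15]. Neither quantity determines whether a swimmer can escape.

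Section 2 describes the field and its highest peaks. Section 3 defines the dynamics and collects the geometric tools. Section 4 contains the results and their proofs.

## 2. Speckle field in a large box

We measure lengths in units of $1/K$ and use the field of [6],

$$\varphi(x)=N^{-1/2}\sum_{l=1}^N e^{i(k_l\cdot x+\theta_l)},\qquad I_1=|\varphi|^2,\qquad I_2=2(\mathrm{Re}\,\varphi)^2 .$$

The $k_l$ are uniform among the points of $(2\pi/L)\mathbb Z^2$ with $|k|<1$. The phases are uniform, and all these variables are independent. The potential is $U_j=-c^2k_BT_{\rm eff}I_j$. We let $L\to\infty$ with $N/\ln L\to\infty$, and "w.h.p." means with probability tending to one.

Write $\langle\cdot\rangle$ for the average over the disc $|k|<1$. A *beam* is a function

$$u(y)=\langle \hat u(k)e^{ik\cdot y}\rangle,\qquad \|u\|^2=\langle|\hat u|^2\rangle<\infty .$$

A beam and all its directional derivatives are bounded by $\|u\|$ and vanish at infinity. Translations preserve the norm, and $\|\mathrm{Re}\,u\|\le\|u\|$. We will use

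$$h(|w|)=\langle e^{ik\cdot w}\rangle=\frac{2J_1(|w|)}{|w|},\qquad |h(r)|\le\frac{\sqrt2}{r}.$$

Set $a=(2\ln L)^{1/2}$ and $\varphi_x(y)=\varphi(x+y)/a$. Fix a radius $r_0$ and a tolerance $\epsilon\in(0,1)$. We say that $\varphi_x$ is *close* to $u$ if their values and first directional derivatives differ by at most $\epsilon$ on $|y|\le r_0$.

The following lemma, in the spirit of Strassen's law [16], says that the rescaled local shapes of the field fill the unit ball of beams.

**Lemma 1.** The event $\Omega=\{\sup|\varphi|\le4a\}$ holds w.h.p. Moreover:

- **(a)** For $0<\sigma\le2$ and any $x$, the probability that $\Omega$ holds and $\varphi_x$ is close to no beam of norm at most $\sigma$ is at most $L^{-2\sigma^2+o(1)}$.
- **(b)** W.h.p. every $\varphi_x$ is close to a beam of norm at most 1.
- **(c)** If $\|u\|<1$ and $0<\eta<2-2\|u\|^2$, then w.h.p. $\varphi_x$ is close to $u$ at $L^{2-2\|u\|^2-\eta}$ or more points of the box, mutually at least $\ln L$ apart.

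*Proof.* Choose $n$ so large that two functions with the same Taylor polynomial of degree $n$ at $0$, and with all directional derivatives bounded by 4, are close with tolerance $\epsilon/2$. Let $p_1=1,\dots,p_M$ be a real orthonormal basis, for $\langle\cdot\rangle$, of the polynomials in $k$ of degree at most $n$. Define $\xi(x)\in\mathbb C^M$ by

$$\xi_i(x)=a^{-1}N^{-1/2}\sum_l p_i(k_l)e^{i(k_l\cdot x+\theta_l)} .$$

Its law does not depend on $x$. For $\zeta\in\mathbb C^M$ put $p_\zeta=\sum_i\zeta_i^*p_i$. Since $a^2/N\to0$,

$$\ln \mathbb E\,e^{a^2\mathrm{Re}\,\zeta^*\cdot\xi}=N\ln\mathbb E\,e^{aN^{-1/2}|p_\zeta(k_1)|\cos\theta_1}=a^2\left(\tfrac14|\zeta|^2+o(1)\right).$$

By the Gärtner–Ellis theorem [17], $\xi$ obeys a large deviation principle with speed $a^2$ and rate $|v|^2$. For a ball $\mathcal B$, or the exterior of one,

$$\mathbb P(\xi\in\mathcal B)=L^{-2\inf_{\mathcal B}|v|^2+o(1)}. \tag{2}$$

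Now let $x,x'$ be at least $\ln L$ apart on the torus. The same calculation for the pair has the cross term $\mathbb E[p_\zeta p_{\zeta'}^*e^{ik_1\cdot(x-x')}]$. Summation by parts along rows of the lattice bounds it by $O(1/\ln L)$. The theorem applies along any sequence of such pairs, so uniformly

$$\mathbb P(\xi(x)\in\mathcal B,\ \xi(x')\in\mathcal B)\le \mathbb P(\xi\in\mathcal B)^2L^{o(1)}. \tag{3}$$

Bernstein's inequality gives $\sup|\partial_e\varphi|\le\sup|\varphi|$ for every unit vector $e$. Hence $\sup|\varphi|$ is at most twice the maximum over a grid of $O(L^2)$ points. Since $\varphi=a\xi_1$, equation (2) shows that $\Omega$ holds w.h.p. On $\Omega$, all directional derivatives of $\varphi_x$ are bounded by 4.

The beam with spectrum $\sum_i\xi_i(x)p_i$ has norm $|\xi(x)|$ and the same Taylor polynomial as $\varphi_x$. Together with (2), this proves (a).

For (b), apply (a) on the grid with $\sigma=1+\epsilon/2$, radius $r_0+1$ and tolerance $\epsilon/2$. Take a union bound, translate the beams, and divide them by $\sigma$.

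For (c) we combine a second moment with concentration, a device due to Frieze [18]. Put $v_i=\langle p_i\hat u\rangle$, so that $|v|\le\|u\|$, and let $\delta=\epsilon/6$. Take $L^{2-o(1)}$ points at mutual distance at least $\ln L$. Split them into blocks of $\lceil L^{2\|u\|^2+\eta/2}\rceil$ points. For one block let $\Psi=\min_x|\xi(x)-v|$. Equations (2) and (3) and the second moment inequality give $\mathbb P(\Psi<\delta)\ge L^{-o(1)}$.

Changing one mode changes $\Psi$ by at most $C_n/(a\sqrt N)$, where $C_n$ depends only on $n$. McDiarmid's inequality [19] gives

$$\mathbb P(|\Psi-\mathbb E\Psi|\ge\delta)\le2L^{-4\delta^2/C_n^2}.$$

The two estimates force $\mathbb E\Psi<2\delta$ for large $L$. Thus $\Psi<3\delta$ w.h.p., uniformly over blocks. By Markov's inequality, w.h.p. at least half of the blocks contain a point with $|\xi(x)-v|<3\delta$. At such a point, the beam with spectrum $\hat u+\sum_i(\xi_i-v_i)p_i$ has the Taylor polynomial of $\varphi_x$ and lies within $\epsilon/2$ of $u$ in norm. ∎

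## 3. Swimmer dynamics

### 3.1 Run-and-tumble motion and traps

A point swimmer of speed $v_0$ obeys, in units of time $1/(Kv_0)$,

$$\dot r=e+g\nabla I_j(r),\qquad g=\frac{2c^2k_BT_{\rm eff}K}{f_0}=c^2Kl_p . \tag{4}$$

The unit vector $e$ is redrawn uniformly at rate $\lambda$, and $l_p=v_0/\lambda$. The factor 2 counts the two force centres of the cell in [6], and $k_BT_{\rm eff}=f_0l_p/2$. Separated force centres are treated in Section 4.4. We drop the index $j$ on $I$.

A *history* is a piecewise constant function $e(t)$. A subset of the unfolded plane is *invariant* if no history takes the swimmer out of it. A *trap* is a non-empty compact invariant set. We compare

$$g_{\rm trap}=\inf\{g>0:\text{ a trap exists}\},\qquad g_{\max}=1/\max|\nabla I| .$$

Equation (4) converts these into $c_{\rm trap}$ and $c_{\max}$.

### 3.2 Methods

The first tool is a form of Nagumo's invariance condition [20].

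**Lemma 2.** (i) For every unit vector $e$, a trap contains a point where $-g\,e\cdot\nabla I\ge1$. (ii) On the boundary of a closed invariant set, $g|\nabla I|\ge1$.

*Proof.* For (i), swim along $e$ from a point of the trap that maximizes $e\cdot x$. For (ii), take a point $y$ outside the set and a nearest point $x$ in it. Swimming from $x$ towards $y$ cannot reduce the distance, so $g|\nabla I(x)|\ge1$. Such points $x$ are dense in the boundary. ∎

Call a circle *free* if $g|\nabla I|<1$ on it.

**Lemma 3.** For each $G>0$ there is $\rho$ such that, w.h.p. and for all $g\le G/(ja^2)$, every point is the centre of a free circle with radius in $[\rho,2\rho]$.

*Proof.* Let $\delta=1/(17G)$, take an integer $m>2/\delta^2$, and put $\rho=2m^2$. Suppose that $\|u\|\le1$ and that each circle $|y|=\rho+2mi$, $1\le i\le m$, contains a point $y_i$ with $|u(y_i)|\ge\delta$. These points are at least $2m$ apart. By Cauchy–Schwarz,

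$$m\delta\le\sum_i|u(y_i)|\le\Big(\sum_{i,i'}\big|h(|y_i-y_{i'}|)\big|\Big)^{1/2}\le\sqrt{2m},$$

which contradicts the choice of $m$. So $|u|<\delta$ on one of the circles. By Lemma 1(b), every $x$ then has a circle on which $|\varphi_x|<2\delta$. On $\Omega$ this gives $g|\nabla I|\le16G\delta<1$. ∎

Let $W$ be the union of the free circles with radii in $[\rho,2\rho]$. Two of them intersect whenever their centres are $3\rho/2$ apart, so $W$ is connected and unbounded. By Lemma 2(ii), a closed invariant set either contains $W$ or misses it.

Let $\mathcal R(x)$ be the closure of the set of points reachable from $x$. It is connected and invariant. We obtain the following alternative:

$$\text{either } \mathcal R(x)\supset W,\quad\text{or } \mathcal R(x)\text{ is a trap within distance }2\rho\text{ of }x. \tag{5}$$

If $x$ lies in any trap, the second case holds.

**Lemma 4.** Suppose that from each point of a compact set some history leads into an open set $O$. Then there are $T,p>0$ such that the random swimmer, started in the compact set with any orientation, enters $O$ by time $T$ with probability at least $p$.

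*Proof.* The end point depends continuously on the starting point, the switching times and the angles. A short initial run in an arbitrary direction changes it only slightly. The tumbles reproduce a given history to any accuracy with positive probability. Compactness makes the bounds uniform. ∎

## 4. Results

### 4.1 The strongest trap

Lemma 2(i) suggests measuring the confining strength of a beam by

$$\kappa(u)=\inf_{|e|=1}\ \sup_x\ \big[-e\cdot\nabla|u|^2(x)\big].$$

For every $b>0$,

$$-e\cdot\nabla|u|^2=\frac{|bu-\partial_eu|^2-|bu+\partial_eu|^2}{2b}. \tag{6}$$

Take $b=1/2$ and use $\langle(k\cdot e)^2\rangle=1/4$. Cauchy–Schwarz gives

$$\big|\nabla|u|^2\big|\le\tfrac12\|u\|^2, \tag{7}$$

with equality at the origin for the real beam $\hat u=(1+2ik\cdot e)/\sqrt2$. We show that blocking all directions costs strictly more.

For $R>0$ define

$$A=\langle J_0(|k|R)^2\rangle=J_0^2+J_1^2,\qquad B=\langle|k|J_0(|k|R)J_1(|k|R)\rangle=\frac{J_1^2}{R},$$

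$$C=\langle|k|^2J_1(|k|R)^2\rangle=\frac{J_1^2+J_2^2}{3}.$$

Put $b=\sqrt{C/A}$, $\Lambda(R)=B+\sqrt{AC}$, and

$$\Gamma(k)=bJ_0(|k|R)+|k|J_1(|k|R),\qquad \|\Gamma\|^2=b^2A+2bB+C=2b\Lambda(R).$$

The beam with spectrum $\Gamma/\|\Gamma\|$ is real and radial. At radius $R$ its value is $\Lambda(R)/\|\Gamma\|$ and its slope is $-b\Lambda(R)/\|\Gamma\|$. Its intensity therefore has inward gradient $\Lambda(R)$ on that whole circle.

Differentiation gives

$$R\Lambda'(R)=2J_0J_1-3B-bJ_1^2+(J_1^2-2C)/b .$$

The power series of the Bessel functions give these values:

| $R$ | $J_0$ | $J_1$ | $J_2$ | $b$ | $\Lambda(R)$ | $R\Lambda'(R)$ |
|---|---|---|---|---|---|---|
| 1.43 | 0.55052 | 0.54716 | 0.21474 | 0.43722 | 0.47277 | +0.0014 |
| 1.44 | 0.54504 | 0.54882 | 0.21721 | 0.44058 | 0.47275 | −0.0055 |

From now on $R$ is a maximizer of $\Lambda(\cdot)$ on $[1.43,1.44]$. We write $\Lambda=\Lambda(R)$ and call the corresponding beam $u_*$. On this interval $A$ decreases and $C$ increases, so

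$$\Lambda'(R)=0,\qquad\Lambda>0.4727,\qquad0.437<b<0.441. \tag{8}$$

**Theorem 1.** Every beam satisfies $\kappa(u)\le\Lambda\|u\|^2$. Equality holds exactly for the multiples of translates of $u_*$. In addition, $\Lambda_+:=\sup_r\partial_r(u_*^2)<\Lambda$.

In particular, $\Lambda$ is the maximum over all radii, as written in (1).

*Proof.* We have seen that $\kappa(u_*)\ge\Lambda$. Suppose that $\|u\|=1$ and $\kappa(u)\ge\Lambda$. For each direction $e_\theta$ choose, measurably in $\theta$, a point $x_\theta$ with

$$-e_\theta\cdot\nabla|u|^2(x_\theta)\ge\Lambda .$$

Such points exist because the gradient vanishes at infinity. Put

$$y_\theta=x_\theta-Re_\theta,\qquad q=k\cdot e_\theta,\qquad\gamma_\theta(k)=(b-iq)e^{iRq}.$$

The average of $\gamma_\theta$ over $\theta$ is $\Gamma$, and $\|\gamma_\theta\|^2=b^2+1/4$.

Use the real scalar product $(f,f')=\mathrm{Re}\langle f^*f'\rangle$. By (6), there are phases $\beta_\theta$ such that

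$$(\hat u^*,\gamma_\theta e^{i\chi_\theta})\ge\sqrt{2b\Lambda},\qquad\chi_\theta(k)=k\cdot y_\theta+\beta_\theta . \tag{9}$$

We will show that the functions $\chi_\theta$ coincide, so that the points $x_\theta$ form a circle.

*Step 1: a rough bound.* By (8) and (9), the angle between $\hat u^*$ and $\gamma_\theta e^{i\chi_\theta}$ has squared cosine at least $2b\Lambda/(b^2+1/4)>0.936$. This angle is less than $0.26$.

The angle between $\gamma_\theta e^{i\chi_\theta}$ and $e^{i\chi_\theta}$ has cosine

$$\frac{2(bJ_1+J_2)/R}{\sqrt{b^2+1/4}}\ge\frac{0.762\,b+0.300}{\sqrt{b^2+1/4}}>0.953,$$

so it is less than $0.31$. By the triangle inequality, any two of the functions $e^{i\chi_\theta}$ make an angle less than $1.14$. With $w=|y_\theta-y_{\theta'}|$ and $\beta=\beta_\theta-\beta_{\theta'}$, this means

$$h(w)\cos\beta>\cos1.14>0.41 .$$

Beyond the first zero of $J_1$ we have $|h|\le\sqrt2/3.83<0.41$. So $w$ lies below that zero, where the product formula for $J_1$ gives $0<h(w)\le e^{-w^2/8}$.

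It follows that $\cos\beta>0$ for all pairs. Choose every $\beta_\theta$ within $\pi/2$ of $\beta_0$. Then $|\beta|<\pi/2$ for all pairs, and $\cos\beta\le e^{-\beta^2/2}$. Hence $w^2/8+\beta^2/2<0.9$. By Cauchy–Schwarz, $z=\chi_\theta(k)-\chi_{\theta'}(k)$ satisfies

$$|z|\le w+|\beta|\le\big[10(w^2/8+\beta^2/2)\big]^{1/2}<3 . \tag{10}$$

*Step 2: a tangent inequality.* The phase $\arg\gamma_\theta=Rq-\arctan(q/b)$ is odd in $q$ and convex on $[0,1]$. On that interval it is at most $1.44-\arctan(1/0.441)<0.29$. It is at least $1/2-\pi/4>-0.29$, because $\arctan x\le\pi/4+(x-1)/2$ for $x\ge0$ and $R>1/(2b)$. Therefore $\omega=\arg\gamma_\theta-\arg\gamma_{\theta'}$ satisfies $|\omega|<0.58$ and $|\tan\omega|<2/3$.

For $|z|\le3$ we have $|z-\sin z|\le\frac32(1-\cos z)$. Indeed, on $[0,3]$ the right side minus the left side vanishes at $0$ and is positive at $3$. Its derivative $\sin z\,(\frac32-\tan\frac z2)$ changes sign once, from positive to negative. Consequently

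$$\cos(\omega+z)-\cos\omega+z\sin\omega=-(1-\cos z)\cos\omega+(z-\sin z)\sin\omega\le0, \tag{11}$$

with equality only at $z=0$.

*Step 3: averaging.* Write $[\cdot]$ for the average over $\theta$, or over both $\theta$ and $\theta'$. Let $S=[\gamma_\theta e^{i\chi_\theta}]$. By (10) and (11),

$$\|S\|^2=\big[\langle|\gamma_\theta||\gamma_{\theta'}|\cos(\omega+z)\rangle\big]\le\|\Gamma\|^2-2\big[\langle\Gamma\,\chi_\theta\,\mathrm{Im}\,\gamma_\theta\rangle\big]. \tag{12}$$

The last term vanishes for each $\theta$. The contribution of $\beta_\theta$ is odd in $k$. The contribution of the component of $y_\theta$ normal to $e_\theta$ is odd under reflection in the $e_\theta$ axis. The remaining component is multiplied by

$$\langle\Gamma q\,\mathrm{Im}\,\gamma_\theta\rangle=-\langle\Gamma\,\partial_R\Gamma\rangle=-\tfrac12(b^2A'+2bB'+C')=-b\Lambda'(R)=0,$$

where $\partial_R$ is taken at fixed $b$. Averaging (9) now gives

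$$\sqrt{2b\Lambda}\le(\hat u^*,S)\le\|S\|\le\|\Gamma\|=\sqrt{2b\Lambda}.$$

If $\kappa(u)>\Lambda$, the points $x_\theta$ can be chosen to make the first inequality strict, which is impossible. Equality in (12) forces $y_\theta$ and $\beta_\theta$ to be constant for almost every $\theta$. Then $\hat u^*=S/\|S\|$ shows that $u$ is a translate of $u_*$ times a phase.

Finally, suppose that $\partial_r(u_*^2)\ge\Lambda$ at some radius $r$. Then $x_\theta=-re_\theta$ would be an admissible choice for $u_*$, with $y_\theta=-(r+R)e_\theta$ not constant. This is impossible. Since the gradient vanishes at infinity, $\Lambda_+<\Lambda$. ∎

The optimal trap is thus a disc of radius about $1.43/K$. The optimal beam is not the Airy spot, because $\Gamma$ is not constant.

### 4.2 Location of the threshold

**Theorem 2.** Let $g_L=(2j\Lambda\ln L)^{-1}$. In probability,

$$g_{\rm trap}/g_L\to1,\qquad g_{\max}\,j\ln L\to1 .$$

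More precisely, for fixed $s<1$, w.h.p. there is no trap at any $g\le sg_L$. For fixed $s>1$, w.h.p. there is a disc of radius $R$ that is a trap at every $g\ge sg_L$.

*Proof.* Take $\rho$ from Lemma 3 with $G=s/\Lambda$. Set $r_0=2\rho+R$, and choose $\epsilon$ small afterwards. On $\Omega$, if $\varphi_x$ is close to a beam $u$ of norm at most 1, then

$$sg_L\nabla I(x+y)=\frac s\Lambda\nabla|u^{(j)}|^2(y)+O(\epsilon),\qquad|y|\le r_0, \tag{13}$$

where $u^{(1)}=u$ and $u^{(2)}=\mathrm{Re}\,u$.

Suppose that $x$ lies in a trap at some $g\le sg_L$. By (5), it lies in a trap contained in this window. Lemma 2(i), equation (13) and Theorem 1 give

$$1\le\frac s\Lambda\kappa(u^{(j)})+O(\epsilon)\le s\|u\|^2+O(\epsilon). \tag{14}$$

For $s<1$ this contradicts Lemma 1(b).

For $s>1$, choose $0<\sigma<1$ with

$$s\sigma^2>1,\qquad s\sigma^2\Lambda_+<\Lambda . \tag{15}$$

Lemma 1(c) provides a point $x_*$ where $\varphi_{x_*}$ is close to $\sigma u_*$. By (13), the inward drift on the circle of radius $R$ about $x_*$ exceeds 1 at every $g\ge sg_L$. The enclosed disc is therefore a trap.

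Finally, Lemma 1(b) and (7) bound $\max|\nabla I|/(ja^2)$ above by $1/2+O(\epsilon)$. Apply Lemma 1(c) to the extremal beam of (7), multiplied by a factor just below 1. This gives the matching lower bound. ∎

Restoring units gives (1), and also

$$\frac{c_{\rm trap}}{c_{\max}}\to\frac1{\sqrt{2\Lambda}}\approx1.028,\qquad\frac{c_{\rm trap}(U_2)}{c_{\rm trap}(U_1)}\to\frac1{\sqrt2}. \tag{16}$$

### 4.3 Motion on the two sides of the threshold

**Theorem 3.** Let $g=sg_L$ with $s$ fixed. W.h.p. the following hold for every tumbling rate $\lambda>0$.

- **(i)** If $s<1$, the swimmer has a unique stationary distribution on the torus. From every initial state, its unfolded trajectory is almost surely unbounded.
- **(ii)** If $s>1$, then from every initial state $\sup_t|r(t)-r(0)|$ has an exponential tail. In particular, the mean-square displacement is bounded in time. Traps cover a fraction $L^{-2/s+o(1)}$ of the box, and there are at least $L^{2-2/s-o(1)}$ mutually singular stationary distributions.

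*Proof.* (i) There is no trap, so (5) gives $\mathcal R(x)\supset W$ for every $x$. Apply Lemma 4 to a closed disc and its exterior. By the Markov property, the swimmer leaves every disc almost surely.

A stationary distribution exists because the process is Feller on a compact space. For uniqueness we use the accessibility argument for switched flows [21].

Fix $x_0\in W$ and a small time $\tau$. Start at $x_0$ and impose tumbles at times $0,\tau,2\tau$, with new angles $\alpha_1,\alpha_2,\alpha_3$. The map from these angles to the final position and orientation has Jacobian $\pm\tau^2\sin(\alpha_2-\alpha_1)+O(\tau^3)$. It is therefore a local diffeomorphism near a suitable triple. This persists for nearby starting points and tumble times, whatever the initial orientation.

Hence the transition laws at time $2\tau$ from a neighbourhood of $x_0$ all dominate one non-zero measure. By Lemma 4, a smaller neighbourhood is reached from everywhere on the torus in bounded time, with probability bounded below. The resolvent $\int_0^\infty e^{-t}P_t\,dt$ of the transition semigroup thus satisfies Doeblin's condition, which gives uniqueness.

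(ii) Take $x_*$ as in the proof of Theorem 2, and let $O$ be the open disc of radius $R$ about it. By (13) and (15), the outward drift is less than 1 throughout $|r-x_*|\le2\rho$. A swimmer on the free circle about $x_*$ can therefore enter $O$ by heading towards the centre. By (5), some history leads into $O$ from every point of $W$.

Choose a periodic family of circles from $W$, finite modulo the period, whose interiors cover the plane. By Lemma 4, after each contact with this family the swimmer enters a periodic image of $O$ within time $T$ with probability at least $p$. It then stays in the closure of that disc forever.

The number of contacts spaced at least $T$ apart before capture is therefore dominated by a geometric variable. A path that avoids the family stays inside one circle and moves by at most $4\rho$. Since the speed is bounded, the maximal displacement has an exponential tail.

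Lemma 1(c), with $\sigma^2$ decreasing to $1/s$, provides $L^{2-2/s-o(1)}$ disjoint trapping discs. Each carries a stationary distribution.

Conversely, fix $\sigma^2<1/s$. By (14), at a point lying in a trap, $\varphi_x$ is close to no beam of norm at most $\sigma$. Lemma 1(a) and Markov's inequality bound the area of such points by $L^{2-2\sigma^2+o(1)}$ w.h.p. Letting $\sigma^2$ increase to $1/s$ completes the proof. ∎

In terms of the coupling, the fraction covered by traps is $\exp[-(1+o(1))/(j\Lambda g)]$. Traps occupy a vanishing part of the box, yet they suppress all long-range transport.

### 4.4 Elongated swimmers

The cell of [6] has force centres at $r\pm de$ and an anisotropic mobility:

$$\dot r=\mathsf M\Big[e+\frac g2\big(\nabla I(r+de)+\nabla I(r-de)\big)\Big],\qquad\mathsf M=e\otimes e+\nu(1-e\otimes e),$$

with $\nu=0.87$. Torques affect only the orientation, and traps are defined with respect to all histories.

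**Proposition.** For fixed $d\ge0$ and $\nu>0$, w.h.p. $g_{\rm trap}\ge(1-o(1))g_L$. If $\nu\ge1/2$ and $d$ is small, then also $g_{\rm trap}\le(1+O(d^2)+o(1))g_L$.

*Proof.* Since $\mathsf Me=e$ and $\mathsf M$ is symmetric, the inequalities of Lemma 2 hold at one of the two force centres. Lemma 3 holds with annuli of half-width $d$ in place of circles: take $m\ge4d$, so that the points $y_i$ remain $\sqrt2\,m$ apart. Thus (5) still holds. Enlarging $r_0$ by $d$, we recover (14) and the lower bound.

For the upper bound, let $n$ be the outward normal on the circle of radius $R$ about $x_*$. For $\nu\ge1/2$,

$$n\cdot\mathsf Mn-n\cdot\mathsf Me\ge\tfrac12(1-n\cdot e)^2\ge0 .$$

The drift averaged over the two centres is $-s\sigma^2n+O(d^2+\epsilon)$. The outward velocity is therefore at most $-(s\sigma^2-1)\,n\cdot\mathsf Mn+O(d^2+\epsilon)$. This is negative for every $e$ once $s\sigma^2-1$ exceeds a suitable multiple of $d^2+\epsilon$. ∎

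The threshold (1) is thus a lower bound for cells of any length. It becomes exact for cells much shorter than a speckle grain. With the nominal cut-off of [6], $d=\pi/2$, and only the lower bound is established.

### 4.5 Comparison with simulations and with the Brownian limit

The thresholds tabulated in [6] give $U_2$-to-$U_1$ ratios of $0.71$ for $c_{\max}$, and $0.70$, $0.77$ and $0.83$ for the three crossover estimates. The limit in (16) is $0.707$. The reported crossovers lie between $0.86\,c_{\max}$ and $1.22\,c_{\max}$, a range that contains our limit $1.028\,c_{\max}$. These data concern one finite sample of interacting cells and different observables, so they provide only a consistency check.

At fixed diffusivity $D$ we have $l_p=(2D/\lambda)^{1/2}$, and (1) gives $c_{\rm trap}\propto\lambda^{1/4}$. Permanent trapping therefore disappears in the Brownian limit. The entropy crossover of [6] has a finite Boltzmann value, so the two notions separate when tumbles are frequent.

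## 5. Conclusions

For dilute run-and-tumble swimmers in a large speckle field, permanent trapping is a sharp ergodicity-breaking transition at the amplitude (1). The maximum-force rule of [6] underestimates this amplitude by a factor that tends to 1.028. The rule works well because an optimally shaped beam delivers, around a whole circle, about 95% of the largest force available at a single point. A real field traps at asymptotically half the mean intensity required by a complex one. Above the threshold the mean-square displacement is bounded, so any subdiffusive growth is transient.

The proofs assume instantaneous tumbles, no thermal noise and no collisions between swimmers. Theorem 3 concerns a fixed ratio of intensity to threshold, and we have not estimated the finite-size corrections to (1). These corrections, the exact constant for long cells and the effect of steric interactions remain open.
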